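\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\traces}{\mathrm{Tr}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\mv}{\mathit{mv}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Approximate Model-Checking of Asynchronous Hyperproperties\\
and Post's Correspondence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

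\begin{document}
\maketitle

\begin{abstract}
Model-checking asynchronous hyperproperties is highly undecidable. We ask whether
undecidability survives if a small fraction of errors is tolerated. We consider
sentences that quantify over traces and over alignments of traces, and whose value
depends on how frequently local conditions hold along the alignments.

For alternation-free sentences, the value can be computed up to any additive error.
This holds on every finite system, for any number of independent alignments, and
without any bound on their drift. In particular, Post's correspondence problem is
approximable: for morphisms $f$ and $g$, the infimum of the edit distance between
$f(w)$ and $g(w)$, divided by $|w|$, can be computed to any precision. The same is true
for systems of such equations with regular constraints. In contrast, a single
quantifier alternation makes even approximation impossible.
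\end{abstract}

\section{Introduction}

A hyperproperty~\cite{CS10} constrains several executions of a system at once.
HyperLTL~\cite{CFKMRS14} compares executions position by position, and its
model-checking problem is decidable. If executions may run at different speeds, then
they have to be aligned before they are compared. There are several mechanisms for this.
\begin{itemize}
\item Asynchronous HyperLTL~\cite{BCBFS21} quantifies over a \emph{trajectory}, which
says which traces advance in each step. Hsu et al.~\cite{HBFS23} allow several
trajectories in one formula.
\item HyperLTL with stuttering or contexts~\cite{BPS21}, and their common
generalization~\cite{BBST24}, let the formula determine the alignment.
\item The logic $H_\mu$~\cite{GMO21} advances traces individually inside fixed points.
\end{itemize}
Regaud and Zimmermann showed that model-checking is equivalent to truth in second-order
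arithmetic for stuttering, for contexts~\cite{RZ26a}, and for trajectories~\cite{RZ26b}.
The difficulty begins with alternation-free formulas and finite traces, since two
independent alignments suffice to state Post's correspondence problem~\cite{Post46}.
Accordingly, the decidable fragments in~\cite{BCBFS21,BPS21,BBST24,GMO21} restrict how
alignments may interact or how far traces may drift apart.

These lower bounds depend on exactness, as one misplaced letter invalidates the encoded
computation. This suggests a different route to decidability: keep the asynchrony
unrestricted, and tolerate a small fraction of errors. We determine how much quantifier
alternation this route can support.

\subsection*{Our Contributions}

We use a quantitative logic with quantifiers over traces and trajectories. Its atoms
measure how often a local condition holds along a trajectory. It has no nested temporal
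operators. It expresses edit distances between observations and error rates of
stuttering invariants, for any number of observers. An existential quantifier minimizes
the value of a formula and a universal one maximizes it.

First, we prove a small-model theorem (Theorem~\ref{thm:small}). Every solution of a
system of equations $f_i(w)=g_i(w)$ with a regular constraint can be replaced by an
approximate solution of computably bounded length with almost the same letter
frequencies. One cannot obtain it by cutting out a part of the given solution: a few
alignments can form an expander~\cite{BY13}, and then no small set of positions is even
approximately closed under them. Instead, we break the solution into blocks of many
different lengths. We reassemble the blocks along a word that, up to a small edit
distance, is unaffected by permuting its letters and by rescaling.

It follows that the value of an alternation-free sentence can be computed to any
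precision, on finite traces (Theorem~\ref{thm:mc}) and on infinite traces
(Corollary~\ref{cor:omega}). As a special case, Post's correspondence problem is
approximable (Corollary~\ref{cor:pcp}). We are not aware of an earlier algorithm even
for a single pair of morphisms.

Then, we show that one quantifier alternation suffices for undecidability that is robust
to errors (Theorem~\ref{thm:hard}). In the reduction, no cell of a computation is stored
at a particular place in a trace. Each cell is a frequency, and monotone expanders
allow the formula to correct errors after every step. Table~\ref{tab:results}
summarizes the results.

\begin{table}[t]
\centering
\caption{Exact and approximate problems.}
\label{tab:results}
\smallskip
\begin{tabular}{lll}
Problem & Exact & Up to an additive error\\
\midrule
Post's correspondence problem & undecidable~\cite{Post46} & computable (Cor.~\ref{cor:pcp})\\
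Alternation-free sentences & undecidable (Rem.~\ref{rem:exact}) & computable (Thm.~\ref{thm:mc})\\
One alternation & undecidable & not computable (Thm.~\ref{thm:hard})
\end{tabular}
\end{table}

\subsection*{Related Work}

Tolerating a small error restores decidability for bounded sentences over the
reals~\cite{GAC12} and for the comparison of distance automata~\cite{CD13}. Frequencies
were added to LTL in~\cite{BDL12}. Benedikt, Puppis, and Riveros~\cite{BPR14} and Fisman
and Meirom~\cite{FM26} study per-letter edit distances between languages. There, the two
compared words are not images of a common word. Aiswarya, Manuel, and Sunny~\cite{AMS24}
compute the \emph{supremum} of the unnormalized edit distance between the outputs of two
transducers, which generalizes equivalence. We consider the infimum, which generalizes
Post's problem. Fischer, Magniez, and de Rougemont~\cite{FMR10} solve approximate
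equivalence problems for the edit distance \emph{with moves}, which is governed by the
statistics of short factors. Our alignments must preserve order.

Lemma~\ref{lem:nest} adapts the nesting argument from the theory of loosely Bernoulli
transformations~\cite{ORW82}, and Lemma~\ref{lem:reg} is a variant of the regularity
lemma for words~\cite{APP13}. The lower bound uses monotone expanders~\cite{BY13}, the
self-matching property of synchronization strings~\cite{HS17}, Riesz products, and
self-correction in the style of Blum, Luby, and Rubinfeld~\cite{BLR93}.

\section{Preliminaries}

We write $[n]=\{0,\ldots,n-1\}$. The positions of a word of length $N$ form the
set~$[N]$.

\subsection{Words and Edit Distance}

The edit distance $\ed(u,v)$ is the least number of insertions and deletions that turn
$u$ into $v$. It satisfies $\ed(uu',vv')\le \ed(u,v)+\ed(u',v')$, and a morphism $h$
increases it by a factor of at most $\max_a|h(a)|$. A morphism is \emph{alphabetic} if
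it maps each letter to a letter or erases it.

We write $\Psi(w)$ for the vector of letter counts of $w$ and put $\fr(w)=\Psi(w)/|w|$.
The $\ell^1$-norm is denoted by $\norm{\cdot}$. An alphabetic morphism $h$ acts linearly
on vectors, with $h\Psi(w)=\Psi(h(w))$ and $\norm{hm}\le\norm m$.

\subsection{A Frequency Logic for Asynchronous Hyperproperties}

A transition system $\TS$ is a finite directed graph with initial and final vertices,
whose vertices are labeled by subsets of a finite set $\ap$. The set $\traces_N(\TS)$
contains the label sequences of the paths with $N$ vertices from an initial to a final
vertex. We call $N\ge1$ a \emph{horizon} if this set is nonempty, and we assume that
there is a horizon.

A \emph{trajectory} with $r$ heads for horizon $N$ is a finite sequence of nonempty
subsets of $\{1,\ldots,r\}$, called steps, in which every head occurs at most $N$ times.
A head \emph{moves} in the steps that contain it. In these steps it reads the positions
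$0,1,2,\ldots$, in this order. Quantifier-free formulas are given by
\[
\psi ::= q \mid \#\beta \mid \#_t\gamma \mid q\cdot\psi \mid \psi+\psi
\mid \max(\psi,\psi)\mid\min(\psi,\psi).
\]
Here, $q$ is rational and $t$ is a trajectory variable with a fixed number of heads.
Further, $\beta$ is a Boolean combination of atoms $p_x$, and $\gamma$ is a Boolean
combination of atoms $\mv^j$ and $p_x^j$, where $p\in\ap$, $x$ is a trace variable, and
$j$ is a head of $t$.

Fix a horizon $N$. The value of $\#\beta$ is the number of positions at which $\beta$
holds, divided by $N$. The value of $\#_t\gamma$ is the number of steps of $t$ in which
$\gamma$ holds, divided by $N$. The atom $\mv^j$ holds if head $j$ moves, and $p^j_x$
holds if head $j$ moves and reads a position at which $p$ holds on~$x$.

A \emph{sentence} $\phi$ consists of a quantifier-free formula and a prefix that
quantifies all its variables. A trajectory variable must come after the trace variables
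that occur in its atoms. We obtain $\val_N(\TS,\phi)$ by reading $\exists$ as minimum
and $\forall$ as maximum, over $\traces_N(\TS)$ or over the trajectories for horizon
$N$. The first quantifier also chooses the horizon: $\val(\TS,\phi)$ is the infimum of
the values $\val_N(\TS,\phi)$ if $\phi$ starts with $\exists$, and their supremum
otherwise. A sentence is \emph{alternation-free} if all its quantifiers, over traces and
trajectories, are of the same kind. Exchanging $\exists$ with $\forall$ and $\psi$ with
$-\psi$ negates the value.

\begin{exa}\label{exa:ed}
Let $f$ and $g$ be alphabetic morphisms on $2^\ap$. Let $\beta_f$ say that $f$ does not
erase the current letter of $x$, and let $\beta_g$ say the same for $g$ and $y$. Let
$\gamma$ say that heads $1$ and $2$ move, reading letters $a$ of $x$ and $b$ of $y$ such
that $f(a)=g(b)$ is nonempty. The minimum over $t$ of $\#\beta_f+\#\beta_g-2\#_t\gamma$
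is $\ed(f(x),g(y))/N$.
\end{exa}

\begin{exa}
The stuttering invariant $\mathbf G_\Gamma\,\beta$ of~\cite{BPS21} requires, for each
$k$, that $\beta$ holds on the pair of $k$-th $\Gamma$-changepoints of $x$ and $y$.
Assume that changepoints are marked by a proposition. Call a step \emph{correct} if a
single head moves and reads an unmarked position of its trace, or if both heads read
marked positions that satisfy $\beta$. Then
\[
\#_t(\text{not correct})+\min(1-\#_t\mv^1,\ 1-\#_t\mv^2)
\]
is an error rate for the invariant. If two infinite traces satisfy the invariant, then
its minimum over $t$ is $0$ on their prefixes of every length. Using one trajectory per
invariant, we can relax a conjunction of invariants with different sets $\Gamma$.
\end{exa}

\section{``Small'' Approximate Solutions}

The goal of this section is Theorem~\ref{thm:small}. The idea is as follows. We cover a
solution $w$ by overlapping blocks in such a way that the images of the blocks under $f$
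and under $g$ form almost the same multiset. We then need an arrangement of the blocks
in which equal multisets give almost equal \emph{words}. We construct this arrangement
first. All constants in the $O$-notation of this section are absolute, and all error
parameters are small positive rationals.

\subsection{Almost Invariant Words}

In this subsection, letters have positive weights, and inserting or deleting a letter
costs its weight. For a nonempty word $U$, let $U[x]$ be the longest prefix of
$U^\omega$ of weight at most $x$. Define
\[
\rho(U,U')=\limsup_{x\to\infty}\frac{\ed(U[x],U'[x])}{2x}\le 1 .
\]
Our alphabet is a group $G$ of one of two kinds. Either $G$ is finite and all weights
are $1$, or $G=\{\beta^j\mid j\in\ints\}$ for a rational $\beta>1$ and every element is
its own weight. The word $gU$ is obtained by multiplying each letter of $U$ by $g$ from
the left. Note that $\rho(gU,gU')=\rho(U,U')$.

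\begin{lem}\label{lem:nest}
For every finite $G_0\subseteq G$ and every $\delta>0$, there is a nonempty word $W$
with $\rho(W,gW)\le\delta$ for all $g\in G_0$. If $G$ is finite, then all its elements
occur equally often in $W$.
\end{lem}

\begin{proof}
Let $S=G$ if $G$ is finite, and $S=\{1,\beta\}$ otherwise. Let $W_0$ be the one-letter
word $1$, and let
\[
W_{k+1}=\prod_{s\in S}(sW_k)^{a_{k,s}},
\]
where the exponents are large and give all $|S|$ factors the same weight. We call these
factors \emph{runs}. Put $d_k(g)=\rho(W_k,gW_k)$. Given $W_k$, an $\eta>0$, and finitely
many $g$, we claim that large enough exponents ensure
\begin{equation}\label{eq:nest}
d_{k+1}(g)\le \frac1{|S|^2}\sum_{s,s'\in S}d_k(s^{-1}gs')+2\eta .
\end{equation}

Write $W_{k+1}^\omega$ and $(gW_{k+1})^\omega$ along the real line, each letter
occupying an interval as long as its weight. Shift the second word to the left by a
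uniformly random amount between $0$ and its period. Cut $[0,x]$ wherever a run of either
word ends. Consider a piece of length $\lambda$ on which a run of $sW_k$ faces a run of
$gs'W_k$. By the definition of $\rho$, it can be edited at cost at most
$2(d_k(s^{-1}gs')+\eta)\lambda+C$. Here, $C$ covers the incomplete periods and letters
at the two ends, and it does not depend on the exponents.

Each point faces each of the $|S|$ kinds of runs of the second word with equal
probability. So the pieces belonging to $(s,s')$ have expected total length $x/|S|^2$,
up to a term bounded independently of $x$. Up to such terms, the shift is free and, for
large exponents, there are at most $\eta x/C$ pieces. Summing over the pieces and
choosing the best shift gives~\eqref{eq:nest}.

Consider the Markov chain that moves from $g$ to $s^{-1}gs'$ for independent uniform
$s,s'\in S$. It visits $1$ almost surely: for finite $G$ each step leads to a uniform
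element, and otherwise it is a lazy simple random walk on $\ints$. Choose $k$ such that,
from each $g\in G_0$, it avoids $1$ for $k$ steps with probability at most $\delta/2$.
Apply~\eqref{eq:nest} on each level with $\eta=\delta/(4k)$, for all elements reachable
from $G_0$ in at most $k$ steps. As $d_j(1)=0$ and $d_0\le1$, induction yields
$d_k(g)\le\delta/2+2k\eta=\delta$ for $g\in G_0$. The statement on letter counts holds
for every $k\ge1$.
\end{proof}

The two kinds of groups give the two parts of the next lemma. For a sequence $c$ of
numbers and an integer $a\ge 1$, let $a\cdot c$ be its entrywise multiple and $c^a$ the
concatenation of $a$ copies of it.

\begin{lem}\label{lem:words}
Given $n,q\ge1$ and $\delta>0$, one can compute
\begin{enumerate}
\item a nonempty $V\in[n]^*$ in which all letters occur equally often, such that
$\ed(V,\sigma(V))\le\delta|V|$ for every permutation $\sigma$ of $[n]$, and
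\item a sequence $c=(c_1,\ldots,c_T)$ of positive rationals with sum $1$ such that, for
$1\le a\le q$, one can insert zeros into $a\cdot c$ and $c^a$ to obtain sequences of
equal length at $\ell^1$-distance at most~$\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties are decidable, so it suffices to prove existence. For (1), apply
Lemma~\ref{lem:nest} with error $\delta/3$ to the symmetric group of $[n]$. Take a high
power of $W$ and replace each letter $g$ by $g(0)$.

For (2), let $\beta=1+\delta/(4q)$. For each $a\le q$, there is a power $g_a$ of $\beta$
with $a-\delta/4\le g_a\le a$. Apply Lemma~\ref{lem:nest} to these elements with error
$\delta/(10q)$. Let $c$ be $W^R$, scaled to have sum $1$. Passing from $a\cdot c$ to
$g_a\cdot c$ changes the entries by at most $\delta/4$ in total. Insertions and
deletions of total weight at most $\delta/5+o(1)$, as $R\to\infty$, turn $g_a\cdot c$
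into a prefix of $c^a$ of weight $g_a-o(1)$. The rest of $c^a$ has weight at most
$\delta/4+o(1)$. Hence a large $R$ works.
\end{proof}

\subsection{Canonical Words}

From now on, all weights are $1$. We assign a word to each multiset of letters. The
assignment almost commutes with alphabetic morphisms, and it is almost additive on
proportional multisets.

\begin{lem}\label{lem:canon}
Given an alphabet $\Delta$ and $\delta>0$, one can compute an integer $\Lambda_0$ with
the following property. For every positive multiple $\Lambda$ of $\Lambda_0$, there are
words $K(m)\in\Delta^*$, for $m\in\mathbb R_{\ge0}^\Delta$ with $\norm m\le1$, such that
\begin{enumerate}
\item[(K1)] $K(m)$ uses only letters $a$ with $m_a>0$, and
$\norm{\Psi(K(m))-\Lambda m}\le\delta\Lambda$,
\item[(K2)] $\ed(h(K(m)),K(hm))\le\delta\Lambda$ for every alphabetic
$h\colon\Delta^*\to\Delta^*$,
\item[(K3)] $\ed(K(m),K(m'))\le(\norm{m-m'}+\delta)\Lambda$, and
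\item[(K4)] $\ed(K(m),K(\lambda m)K((1-\lambda)m))\le\delta\Lambda$ for
$0\le\lambda\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to obtain the bounds with $O(\delta)$ in place of $\delta$. Let
$q=\lceil1/\delta\rceil$ and take $c=(c_1,\ldots,c_T)$ from Lemma~\ref{lem:words}(2).
Put $\delta'=\delta/((q+1)T)$ and $n=\lceil|\Delta|/\delta'\rceil$. Take $V$ from
Lemma~\ref{lem:words}(1) for $n$ and $\delta'$, and let $\Lambda_0=|V|$. Powers of $V$
have the same properties, so we may assume $|V|=\Lambda$.

For an alphabetic $\alpha\colon[n]^*\to\Delta^*$, let $m_\alpha(a)$ be the fraction of
letters of $[n]$ that are mapped to $a$. Then $\Psi(\alpha(V))=\Lambda m_\alpha$, and
\begin{equation}\label{eq:sym}
\ed(\alpha(V),\alpha'(V))\le(\norm{m_\alpha-m_{\alpha'}}+\delta')\Lambda .
\end{equation}
To see this, let both morphisms erase further letters until both have the vector
$\min(m_\alpha,m_{\alpha'})$. This costs $\norm{m_\alpha-m_{\alpha'}}\Lambda$. The
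resulting morphisms differ by a permutation of $[n]$, which costs at most
$\delta'\Lambda$.

For each $m$, choose $\alpha$ with $m_\alpha=\lfloor nm\rfloor/n$ and put
$V\langle m\rangle=\alpha(V)$. Since $\norm{m-m_\alpha}\le\delta'$,
inequality~\eqref{eq:sym} gives
\[
\ed(V\langle m\rangle,V\langle m'\rangle)\le(\norm{m-m'}+3\delta')\Lambda,
\qquad
\ed(h(V\langle m\rangle),V\langle hm\rangle)\le3\delta'\Lambda .
\]
Define $K(m)=V\langle c_1m\rangle\cdots V\langle c_Tm\rangle$. Summing over the $T$
factors proves (K1), (K2), and (K3).

For (K4), let $1\le a\le q$. The words $K(am/q)$ and $K(m/q)^a$ consist of the factors
$V\langle em/q\rangle$, where $e$ runs through $a\cdot c$ and $c^a$, respectively. The
word $V\langle0\rangle$ is empty. Align the factors as in Lemma~\ref{lem:words}(2). At
most $(q+1)T$ aligned pairs are nonzero, so
\[
\ed(K(am/q),K(m/q)^a)\le(\delta+3\delta'(q+1)T)\Lambda=4\delta\Lambda .
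\]
Thus, if $\lambda$ is a multiple of $1/q$, then both words in (K4) are within
$O(\delta)\Lambda$ of $K(m/q)^q$. For other $\lambda$, round and use (K3).
\end{proof}

\subsection{Flows}

A \emph{flow} of length $N$ over $\Delta$ is a measurable map $z$ from the real interval
$[0,N]$ to the probability vectors on $\Delta$. We put $\Psi_z(I)=\int_Iz$. A word is a
flow that is constant on each interval $[i,i+1)$. An interval $I$ is
\emph{$\delta$-uniform} if every subinterval $J$ satisfies
\[
\bigl\lVert\Psi_z(J)-\tfrac{|J|}{|I|}\Psi_z(I)\bigr\rVert\le\delta|I| .
\]
The partition of $[0,N]$ into $M$ intervals of equal length, called \emph{cells}, is
\emph{$\delta$-regular} if at most $\delta M$ cells are not $\delta$-uniform.

\begin{lem}\label{lem:reg}
Given $\Delta$ and $\delta$, one can compute $P$ such that, for every flow over $\Delta$
and every integer $M_0\ge1$, there is a $\delta$-regular partition into $M$ cells with
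$M_0\le M\le PM_0$.
\end{lem}

\begin{proof}
Let $k=\lceil8/\delta\rceil$ and consider the partitions into $M_0k^i$ cells. Let $p_I$
be the mean of $z$ on $I$. The energy of a partition is the average of
$\norm{p_I}_2^2$ over its cells. It lies in $[0,1]$, and in passing from $i$ to $i+1$ it
increases by the average of $\norm{p_{I'}-p_I}_2^2$ over the subcells $I'\subseteq I$.

Suppose $J$ shows that $I$ is not uniform. The union of the subcells contained in $J$
still has deviation greater than $\delta|I|/2$. So the average of $\norm{p_{I'}-p_I}$
over the subcells of $I$ exceeds $\delta/2$, and that of $\norm{p_{I'}-p_I}_2^2$ exceeds
$\delta^2/(4|\Delta|)$. Hence, refining a partition that is not regular increases the
energy by more than $\delta^3/(4|\Delta|)$. We can take
$P=k^{\lceil4|\Delta|/\delta^3\rceil}$.
\end{proof}

A \emph{monotone path} is a continuous path from $(0,0)$ to $(N,N)$ that is
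nondecreasing in both coordinates. A pair $(f,g)$ of alphabetic morphisms is
\emph{$D$-balanced} on $z$ if $\norm{f\Psi_z([0,x])-g\Psi_z([0,x'])}\le D$ for all
points $(x,x')$ of some monotone path. Canonical words turn this condition on letter
counts into a bound on edit distance.

\begin{lem}\label{lem:arrange}
Let $I_1,\ldots,I_M$ be the cells, of length $L$, of a $\delta$-regular partition for
$z$. With $K$ as in Lemma~\ref{lem:canon}, let
$z'=K(\Psi_z(I_1)/L)\cdots K(\Psi_z(I_M)/L)$. Every pair $(f,g)$ that is
$\delta L$-balanced on $z$ satisfies $\ed(f(z'),g(z'))=O(\delta)M\Lambda$.
\end{lem}

\begin{proof}
For each cell boundary and each coordinate, cut the monotone path at one point where the
coordinate equals the boundary. This gives $r\le2M$ segments. Their projections
$J_1,\ldots,J_r$ and $J'_1,\ldots,J'_r$ form two partitions of $[0,N]$, possibly with
degenerate intervals, and both refine the partition into cells.

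By (K4), we can split the factor of $z'$ belonging to a cell $I$ into the factors
$K(\frac{|J|}{L}\Psi_z(I)/L)$ for its intervals $J=J_j$, at cost $\delta\Lambda$ per
interval. By (K3), we can replace such a factor by $K(\Psi_z(J)/L)$. This costs at most
$2\delta\Lambda$ if $I$ is uniform, and at most $(2|J|/L+\delta)\Lambda$ otherwise. The
total is $O(\delta)M\Lambda$. Now apply $f$ and (K2), and argue in the same way for $g$.
Up to distance $O(\delta)M\Lambda$, the words $f(z')$ and $g(z')$ are
\[
\prod_{j=1}^rK(f\Psi_z(J_j)/L)\qquad\text{and}\qquad\prod_{j=1}^rK(g\Psi_z(J'_j)/L).
\]
By balance, corresponding arguments differ by at most $2\delta$. So (K3) completes the
proof.
\end{proof}

\subsection{Breaking a Solution into Blocks}

Rearranging single letters would violate a regular constraint, so we rearrange long
blocks. The morphisms $f$ and $g$ may shorten a block by different factors. We therefore
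use a distribution of block lengths that is insensitive to scaling.

For a real interval $B$, let $w[B]$ be the factor of $w$ formed by its positions in $B$.
On the set of intervals $[s,s+\ell)$, we use the measure
\[
d\mu=\frac{ds\,d\ell}{\ell^2},
\]
which is invariant under increasing affine maps of the line. Given $w$ of length $N$ and
reals $0<a<b$, a \emph{block} is an interval $[s,s+\ell)$ with $0\le s\le N$ and
$a\le\ell\le b$. Put $Z=\ln(b/a)$. The blocks containing a given position have measure
at most $Z$, and exactly $Z$ if the position is at least~$b$.

\begin{lem}\label{lem:blocks}
Given an alphabet $\Sigma$, a large integer $1/\epsilon$, and $a_0\ge1/\epsilon$, one
can compute $b_0$ with the following property. For every $w\in\Sigma^*$ of length
$N\ge b_0$, there are $a,b$ with $a_0\le a<b\le b_0$ such that, for all alphabetic $f,g$
with $f(w)=g(w)$, there are measurable maps $\hat f,\hat g$ from blocks to words of
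length at most $b+1$ satisfying
\begin{enumerate}
\item[(B1)] $\int\ed(h(w[B]),\hat h(B))\,d\mu(B)=O(\epsilon NZ)$ for $h\in\{f,g\}$, and
\item[(B2)] at all points $(x,x')$ of some monotone path,
\[
\sum_{v\text{ nonempty}}
\bigl|\mu\{B\mid \min B\le x,\ \hat f(B)=v\}-\mu\{B\mid \min B\le x',\ \hat g(B)=v\}\bigr|\le Z .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta=\epsilon^{3+1/\epsilon}$ and $L_0=a_0\epsilon^{-1-1/\epsilon}$. Take $P$
from Lemma~\ref{lem:reg} for $\Sigma$ and $\delta$, and let $b_0=2PL_0$. With
$M_0=\lfloor N/(PL_0)\rfloor$, we obtain a $\delta$-regular partition for $w$ whose
cells have length $L\in[L_0,b_0]$. Define $b=\epsilon L$ and $a=\epsilon^{1/\epsilon}b$.
Then $a\ge a_0$, $\delta L=\epsilon^2a$, and $Z=\epsilon^{-1}\ln(1/\epsilon)$.

Let $u=f(w)=g(w)$. For $h\in\{f,g\}$, put $H_h(x)=\norm{h\Psi_w([0,x])}$. This function
is piecewise linear, nondecreasing, and $1$-Lipschitz, and it maps $[0,N]$ onto
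$[0,|u|]$. For an interval $B\subseteq[0,N]$, the words $h(w[B])$ and $u[H_h(B)]$ are at
distance $O(1)$.

\emph{Boxes.} Let $\lambda_j=(1+\epsilon)^j$. Call $j$ a \emph{scale} if
$a\le\lambda_j$ and $\lambda_{j+1}\le\epsilon b$. Since
$\ln(\epsilon b/a)=(1-\epsilon)Z$, the number of scales lies between
$(1-O(\epsilon))Z/\epsilon$ and $2Z/\epsilon$. For a scale $j$ and a nonnegative integer
multiple $y_Q$ of $\epsilon\lambda_j$, the \emph{box} $Q$ is the set of intervals
$[y,y+\lambda)$ with
\[
y_Q\le y<y_Q+\epsilon\lambda_j\qquad\text{and}\qquad\lambda_j\le\lambda<\lambda_{j+1}.
\]
We call $[y_Q,y_Q+\epsilon\lambda_j)$ the \emph{base} of $Q$ and put
$u_Q=u[[y_Q,y_Q+\lambda_j)]$. The boxes are disjoint, and each has measure
$\epsilon^2/(1+\epsilon)$. Obtain $Q'$ from $Q$ by shortening the ranges of $y$ and
$\lambda$ by $2\epsilon^2\lambda_j$ at both ends. Then
$\mu(Q')\ge(1-O(\epsilon))\epsilon^2$.

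Call $Q$ \emph{typical} if, for each $h\in\{f,g\}$, there is a uniform cell $I$ with
$|H_h(I)|\ge\epsilon L$ and $[y_Q,y_Q+3\lambda_j]\subseteq H_h(I)$. For each scale, the
bases of the typical boxes cover $[0,|u|]$ up to a set of length $O(\epsilon N)$.
Indeed, the images of the cells that are not uniform have total length at most
$\delta N$. The images shorter than $\epsilon L$ have total length at most $\epsilon N$.
Near the ends of each of the at most $N/L$ other images, we lose $O(b)=O(\epsilon L)$.

\emph{Labels.} Let $Q$ be typical, let $h\in\{f,g\}$, and let $I$ be the corresponding
cell. Let $A$ be the affine map that agrees with $H_h$ at the ends of $I$. Its slope
lies in $[\epsilon,1]$, and $|H_h-A|\le\delta L\le\epsilon^2\lambda_j$ on $I$. So every
$B\in A^{-1}(Q')$ is contained in $I$, has length in
$[\lambda_j,\lambda_{j+1}/\epsilon]\subseteq[a,b]$, and is mapped by $H_h$ to an
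interval with the endpoints of a member of $Q$. In particular, different boxes give
disjoint sets of blocks. Define $\hat h(B)=u_Q$ for $B\in A^{-1}(Q')$. All other blocks
get the empty label. By affine invariance, the blocks labeled by way of $Q$ have measure
$\mu(Q')$, both for $h=f$ and for $h=g$.

\emph{Proof of (B1).} A block $B$ labeled by way of a box of scale $j$ satisfies
\[
\ed(h(w[B]),\hat h(B))=O(\epsilon\lambda_j+1)=O(\epsilon|B|).
\]
As $\int|B|\,d\mu=NZ$, these blocks contribute $O(\epsilon NZ)$. Every other block $B$
contributes $|h(w[B])|$. The integral of $|h(w[B])|$ over all blocks is at most $|u|Z$.
Over the blocks labeled by way of boxes of scale $j$, it is at least
\[
\frac{|u|-O(\epsilon N)}{\epsilon\lambda_j}\cdot(1-O(\epsilon))\,\epsilon^2\lambda_j
\ \ge\ \epsilon\,(|u|-O(\epsilon N)).
\]
The sum over all scales is at least $|u|Z-O(\epsilon NZ)$. This leaves $O(\epsilon NZ)$
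for the other blocks.

\emph{Proof of (B2).} There is a monotone path along which $H_f(x)=H_g(x')$. Consider a
point on it, with common value $y$. If the base of a typical box lies strictly to the
left of $y$, then all its blocks are counted on both sides. If it lies strictly to the
right, then none are. This leaves at most one box per scale, so the sum is at most
$\epsilon^2\cdot2Z/\epsilon\le Z$.
\end{proof}

Lemmas~\ref{lem:arrange} and~\ref{lem:blocks} together yield the small-model theorem.

\begin{thm}\label{thm:small}
Given a finite automaton $\aut$, alphabetic morphisms $f_1,g_1,\ldots,f_k,g_k$, and
$\epsilon>0$, one can compute $n_0$ with the following property. Let $w\in L(\aut)$
satisfy $|w|\ge n_0$ and $f_i(w)=g_i(w)$ for all $i$. Then, for every integer $R\ge1$,
there is a $w'\in L(\aut)$ with
\[
R\le|w'|\le Rn_0,\qquad \norm{\fr(w')-\fr(w)}\le\epsilon,\qquad
\ed(f_i(w'),g_i(w'))\le\epsilon|w'|\quad\text{for all }i .
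\]
\end{thm}

\begin{proof}
It suffices to obtain errors $O(\epsilon)$, and we may assume that $1/\epsilon$ is a
large integer. Let $\aut$ have $|\aut|$ states and let $N=|w|$. Apply
Lemma~\ref{lem:blocks} with $a_0=|\aut|/\epsilon$ to all pairs $(f_i,g_i)$. The numbers
$a$ and $b$ do not depend on $i$.

\emph{The flow of blocks.} The \emph{type} of a block $B$ consists of its content $w[B]$
and its $2k$ labels. Let the alphabet $\Delta$ contain all tuples of $2k+1$ words of
length at most $b_0+1$ over the relevant alphabets, and also each possible nonempty
label as a single letter. It does not depend on $w$. We regard each $\hat f_i$ and
$\hat g_i$ as an alphabetic morphism on $\Delta$. It maps a type to the corresponding
label if that is nonempty, and it erases all other letters.

Let $z(s)$ be the distribution of the type of $[s,s+\ell)$, where $\ell\in[a,b]$ has
density proportional to $1/\ell^2$. The mean of $\ell$ is
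$\bar\ell=Z/(1/a-1/b)\in[a,b]$. By (B2), each pair $(\hat f_i,\hat g_i)$ is
$\bar\ell$-balanced on the flow~$z$.

Let $\delta=\epsilon/(b_0+1)$. Apply Lemma~\ref{lem:reg} to $z$ with
$M_0=\lceil|\aut|/\delta\rceil$, obtaining $M$ cells of length $L$. As $M$ is computably
bounded, a large enough $n_0$ ensures $\delta L\ge b_0$. Apply Lemma~\ref{lem:arrange}
with $\Lambda=R\Lambda_0$ to obtain $z'\in\Delta^*$.

\emph{The regular constraint.} Fix an accepting run on $w$. Call a cell $I$ \emph{pure}
if the run stays in one strongly connected component while it reads the positions from
$\min I$ to $\max I+b$. The run changes its component fewer than $|\aut|$ times and
$b\le L$, so only $O(|\aut|)=O(\delta)M$ cells are not pure. Delete their factors from
$z'$ to obtain $z''$. By (K1) and Lemma~\ref{lem:arrange},
\begin{equation}\label{eq:zpp}
\bigl\lVert\Psi(z'')-\tfrac{M\Lambda}{N}\Psi_z([0,N])\bigr\rVert=O(\delta)M\Lambda,
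\qquad
\ed(\hat f_i(z''),\hat g_i(z''))=O(\delta)M\Lambda .
\end{equation}
Let $w''$ be the concatenation of the contents of the letters of $z''$. By (K1), each
such letter is the type of a block that starts in the corresponding cell. So its content
is read by a part of the run inside the component of that cell. The components occur in
the order of the run. Hence we can insert fewer than $|\aut|$ letters between
consecutive contents, and at both ends, to obtain a word $w'\in L(\aut)$.

\emph{The errors.} Put $N'=M\Lambda\bar\ell$. Since $\bar\ell\ge|\aut|/\epsilon$, we
have $\ed(w',w'')=O(\epsilon N')$. Let $e$ be a function on types, with real or vector
values of norm $O(b_0+1)$. The first part of~\eqref{eq:zpp} shows that the sum of $e$
over the letters of $z''$ is
\[
\frac{N'}{NZ}\int e\,d\mu+O(\epsilon N').
\]
First, let $e$ be the vector of letter counts of the content. Its integral is
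$Z\Psi(w)+O(Zb)$, so $\Psi(w')=N'\fr(w)+O(\epsilon N')$.

Next, for $h\in\{f_i,g_i\}$, let $e$ be the distance between the $h$-image of the
content and the corresponding label. By (B1), $h(w'')$ is within $O(\epsilon N')$ of the
concatenation of the labels in $\hat h(z'')$. By the second part of~\eqref{eq:zpp},
these concatenations for $f_i$ and $g_i$ are within
$(b_0+1)\cdot O(\delta)M\Lambda=O(\epsilon N')$ of each other. Thus
$\ed(f_i(w'),g_i(w'))=O(\epsilon N')$.

Finally, $|w'|=(1+O(\epsilon))N'$ lies between $R$ and $2M\Lambda_0b_0R$, and
$2M\Lambda_0b_0$ is computably bounded.
\end{proof}

\section{Model-Checking Alternation-free Sentences}

We now apply Theorem~\ref{thm:small} to words that record both the traces and the
trajectories.

\begin{thm}\label{thm:mc}
Given a transition system $\TS$, an alternation-free sentence $\phi$, and a rational
$\epsilon>0$, one can compute a rational number within $\epsilon$ of $\val(\TS,\phi)$.
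If $\phi$ is existential and there are infinitely many horizons, then the same holds for
$\liminf_N\val_N(\TS,\phi)$.
\end{thm}

\begin{proof}
By duality, let $\phi=\exists x_1\cdots\exists x_n\exists t_1\cdots\exists t_k.\,\psi$,
where $t_i$ has $r_i$ heads. We regard a tuple of traces of length $N$ as one word $x$
over $\Gamma=(2^\ap)^n$. These words form a regular language.

A step of $t_i$ gives a \emph{column} in $(\Gamma\cup\{\bot\})^{r_i}$. Its $j$-th entry
is the letter read by head $j$, or $\bot$ if that head does not move. Let $\alpha_i$ be
the word of columns of $t_i$. Its $j$-th \emph{track} is the sequence of its $j$-th
entries without the symbols $\bot$. Let $u_{i,j}$ be the suffix of $x$ that head $j$
does not read. We encode the traces and trajectories by
\[
w=x\;\alpha_1u_{1,1}\cdots u_{1,r_1}\;\cdots\;\alpha_ku_{k,1}\cdots u_{k,r_k},
\]
using a separate copy of the alphabet for each part. Let $\aut$ check the order of the
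parts and that $x$ is a tuple of traces. Let $f_{i,j}$ extract $x$, and let $g_{i,j}$
extract the $j$-th track of $\alpha_i$ followed by $u_{i,j}$. These morphisms are
alphabetic, and every encoding satisfies $f_{i,j}(w)=g_{i,j}(w)$. Moreover,
$|x|\le|w|\le C|x|$ for $C=1+\sum_ir_i$. The value of $\psi$ is a Lipschitz function of
$\Psi(w)/|x|$.

Apply Theorem~\ref{thm:small} with error $\epsilon'\le 1/(2C)$ to a long encoding $w$.
Let $x'$ and $\alpha_i'$ be the corresponding parts of $w'$. Then $x'$ is a tuple of
traces, $|x'|\ge|w'|/(2C)$, and each track of $\alpha'_i$ is within $\epsilon'|w'|$ of a
prefix of $x'$. We \emph{repair} $\alpha'_i$ track by track. To delete an entry, replace
it by $\bot$, and drop its column if only symbols $\bot$ remain. To insert an entry, add
a column in which only this head moves. Each edit affects one column and no other track.
The result is the word of columns of a trajectory on $x'$. So the value of $\psi$ on
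$x'$ and the repaired trajectories is within $C'\epsilon'$ of its value on $w$, where
$C'$ is computable from $\phi$.

Consequently, we can compute $n_1$ with the following property:
\begin{quote}
for every horizon $N\ge n_1$ and every $R\ge1$, there is a horizon $N'\in[R,Rn_1]$ with
$\val_{N'}(\TS,\phi)\le\val_N(\TS,\phi)+\epsilon$.
\end{quote}
The case $R=1$ shows that $\min_{N\le n_1}\val_N(\TS,\phi)$ is within $\epsilon$ of
$\val(\TS,\phi)$. For the second claim, let $v$ be the least value for a horizon in
$[n_1,n_1^2]$. The case $R=n_1$ shows that there is such a horizon and that
$v\le\liminf_N\val_N(\TS,\phi)+\epsilon$. Applying the property to a horizon that
attains $v$, with $R\to\infty$, gives $\liminf_N\val_N(\TS,\phi)\le v+\epsilon$.
\end{proof}

\begin{cor}\label{cor:pcp}
Given morphisms $f_1,g_1,\ldots,f_k,g_k$ and a nonempty regular language $L$ of nonempty
words, one can compute
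\[
\inf_{w\in L}\ \max_i\ \frac{\ed(f_i(w),g_i(w))}{|w|}
\]
up to any given additive error.
\end{cor}

\begin{proof}
Let $c\ge 1$ bound the lengths of the images of letters. Replace each letter $a$ by
$(a,1)\cdots(a,c)$. Let each morphism map $(a,j)$ to the $j$-th letter of the image of
$a$, if there is one. This keeps $L$ regular, makes the morphisms alphabetic, and
multiplies lengths by $c$. Now use Example~\ref{exa:ed} with $x=y$ and one trajectory
for each~$i$.
\end{proof}

For infinite traces, we read the final vertices as a B\"uchi condition. Let $\phi$ be
existential. For a tuple $x$ of words of equal length, let $\cost(x)$ be the minimum of
the quantifier-free part of $\phi$ over all trajectories. Define
\[
\val_\omega(\TS,\phi)=\inf_x\ \liminf_{N\to\infty}\ \cost(x[[0,N)]),
\]
where $x$ ranges over the tuples of infinite traces. For universal sentences, take the
maximum, the supremum, and the limit superior instead.

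\begin{cor}\label{cor:omega}
Given $\TS$ with at least one infinite trace and an alternation-free $\phi$, one can
compute $\val_\omega(\TS,\phi)$ up to any given additive error.
\end{cor}

\begin{proof}
Let $\phi$ be existential with $n$ trace variables. The repair step in the proof of
Theorem~\ref{thm:mc} shows that $o(|x|)$ edits change $\cost(x)$ by $o(1)$.

Consider the reachable strongly connected components $S$ of the synchronous product
$\TS^n$ that contain an edge and, for each coordinate, a vertex that is final in that
coordinate. Make all vertices of $S$ initial and final. Let $v_S$ be the limit inferior,
as $N\to\infty$, of the least cost of a trace of $S$ of length $N$. We can approximate
$v_S$ by Theorem~\ref{thm:mc}, so it suffices to show that
$\val_\omega(\TS,\phi)=\min_Sv_S$.

Every tuple of accepting runs eventually stays in one such $S$, and a fixed prefix is
negligible. This proves ``$\ge$''. Conversely, choose traces of $S$ whose costs tend to
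$v_S$ and whose lengths grow so fast that, for each of them, all earlier ones together
have negligible length. Join them by paths of bounded length that visit the required
final vertices, and prepend a path from an initial vertex. This proves ``$\le$''.
\end{proof}

\begin{rem}\label{rem:exact}
The error cannot be removed. Given a set of Wang tiles, let the traces be all sequences
of tiles, where a proposition marks each tile that does not fit to the right of its
predecessor. Consider
\[
\exists x\exists t.\ \#(\text{marked})+1-
\#_t(\text{both heads move and the second tile fits on top of the first}).
\]
Concatenating the rows of a tiled $n\times n$ square gives value $O(1/n)$. Conversely,
value $\epsilon$ at horizon $N$ gives an increasing partial map $\tau$ of vertically
fitting positions such that all but $O(\epsilon N+1)$ positions $p$ are unmarked and
satisfy $\tau(p+1)=\tau(p)+1$. Repeating $x$ and $\tau$ makes $N$ large, unless $N$ stays
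bounded and the value is attained; to exclude this case, also mark position $0$, so that
$\epsilon\ge1/N$. If $\epsilon n^2$ is small, then the tiles at $\tau^j(p)+i$, for
$i,j<n$ and a suitable $p$, form a tiled square. So the value is $0$ if and only if the
plane can be tiled, which is undecidable~\cite{Berger66}.
\end{rem}

\section{Model-Checking with One Alternation}

In this section, we show that the value of $\exists^*\forall^*$ sentences cannot be
approximated. The transition system is always the \emph{complete} one, whose traces are
all nonempty words over $2^\ap$. We proceed in two steps. First, we show that a sentence
can fix increasing maps and then test all functions against them. Second, we express a
tiling problem by such a test.

\subsection{Frames and Tests}

An \emph{increasing map} is a strictly increasing partial function from $[N]$ to $[N]$.
We identify it with its graph. Fix a finite set $D$. A \emph{frame} consists of a size
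$N\ge1$, increasing maps $\tau_1,\ldots,\tau_d$, and a function $X_0\colon[N]\to D$.

\emph{Terms} denote functions on $[N]$. They are built from $X_0$ and two variables
$X,X'\colon[N]\to D$ by two operations: applying a function given by a finite table
pointwise, and forming $Z\circ\tau_i$, which has the value $\bot$ where $\tau_i$ is
undefined. A \emph{test} $\Phi$ is built from rational constants and averages $\E[Z]$ of
rational-valued terms, using sums, rational multiples, $\max$, and $\min$.

\begin{lem}\label{lem:test}
From a test $\Phi$, one can compute a sentence
$\phi=\exists x\exists t_1\cdots\exists t_d\forall y\forall t'_1\cdots\forall t'_d.\,\psi$
with two-head trajectories such that the following holds on the complete system.
\begin{enumerate}
\item If some frame satisfies $\Phi\le0$ for all $X,X'$, then the value of $\phi$ is at
most $1/2$.
\item If every frame has $X,X'$ with $\Phi\ge1$, then the value of $\phi$ is at
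least~$1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ be an integer that we fix below. At position $p$, the trace $x$ encodes
$X_0(p)$, an identifier $\mathit{id}(p)\in[\kappa]$ and, for each $i$, a bit
$\mathit{src}_i(p)$ and a value $\mathit{tgt}_i(p)\in[\kappa]\cup\{\bot\}$. The trace
$y$ encodes $X$, $X'$, and a \emph{claimed} value for each compound subterm of $\Phi$.
We use encodings in which every letter has a meaning.

For a trajectory $t$, let $M_i(t)$ contain the pairs $(p,q)$ that are read by its two
heads in a common step and satisfy $\mathit{src}_i(p)=1$ and
$\mathit{id}(p)=\mathit{tgt}_i(q)$. This is an increasing map. Put
\[
e_i(t)=\#(\mathit{src}_i=1)+\#(\mathit{tgt}_i\ne\bot)-2|M_i(t)|/N\ \ge\ 0 .
\]
For each compound subterm, consider the fraction of positions at which its claimed value
is not the one determined by the claimed values of its immediate subterms, with $\tau_i$
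interpreted as $M_i(t'_i)$. Let $\mathit{err}$ be the sum of these fractions. It is
expressible in the logic. For instance, for $Z'=Z\circ\tau_i$, count the pairs
$(p,q)\in M_i(t'_i)$ with $Z'(p)=Z(q)$, add the positions with $Z'(p)=\bot$, and
subtract the pairs with $Z'(p)=\bot$. The result is the number of correct positions.

Let $\Phi^*$ be $\Phi$ evaluated on the claimed values. Increasing maps are injective,
so an induction on terms gives a computable $C\ge1$, independent of $\kappa$, such that
\begin{equation}\label{eq:claim}
|\Phi^*-\Phi|\le C\Bigl(\mathit{err}+\sum_i|\tau_i\,\triangle\,M_i(t'_i)|/N\Bigr)
\end{equation}
for all increasing maps $\tau_i$. Here, $\Phi$ is evaluated with these maps and with the
encoded $X_0,X,X'$. Define
\[
\psi=\Phi^*-C\cdot\mathit{err}+C\sum_i\bigl(e_i(t_i)-e_i(t'_i)\bigr).
\]

For (2), let $N$, $x$, and the $t_i$ be given. They define a frame with maps $M_i(t_i)$.
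Choose $X,X'$ with $\Phi\ge1$, claim all values correctly, and put $t_i'=t_i$. Then
$\psi=\Phi\ge1$.

For (1), let $\eta=1/(4Cd)$ and $\kappa\ge4^{1/\eta}$, and take a frame as in the
statement. The graph of an increasing map $M$ without fixed points is a disjoint union
of paths. So uniformly random identifiers are preserved by $M$ with probability
$\kappa^{-|M|}$. There are fewer than $4^N$ increasing maps. Hence we can choose the
identifiers such that every increasing map preserving them has at most $\eta N$ pairs
$(p,p')$ with $p\ne p'$.

Let $\mathit{src}_i$ mark the domain of $\tau_i$. Let
$\mathit{tgt}_i(\tau_i(p))=\mathit{id}(p)$, and let $\mathit{tgt}_i$ be $\bot$ outside
the range of $\tau_i$. Choose $t_i$ with $M_i(t_i)=\tau_i$, so that $e_i(t_i)=0$. Now
consider any $y$ and $t'_i$. The map $\tau_i^{-1}\circ M_i(t'_i)$ preserves identifiers,
so $|M_i(t'_i)\setminus\tau_i|\le\eta N$. Also, $|M_i(t'_i)|=|\tau_i|-e_i(t'_i)N/2$.
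Together, these give $|\tau_i\,\triangle\,M_i(t'_i)|/N\le2\eta+e_i(t'_i)/2$.
By~\eqref{eq:claim}, we obtain $\psi\le\Phi+2Cd\eta\le1/2$.
\end{proof}

\subsection{Expanders and Tilings}

We use the following theorem of Bourgain and Yehudayoff~\cite{BY13}. There are constants
$d_0$ and $c>0$ such that, for every sufficiently large $n$, there are increasing maps
$\xi_1,\ldots,\xi_{d_0}$ on $[n]$ with $|\bigcup_j\xi_j(A)|\ge(1+c)|A|$ whenever
$|A|\le n/2$. Consider the operator
\begin{equation}\label{eq:walk}
(PZ)(p)=\frac12Z(p)+\frac1{4d_0}\sum_{\xi}Z(\xi(p)),
\end{equation}
where $\xi$ runs through these maps and their inverses, and $Z(\xi(p))$ means $Z(p)$ if
$\xi(p)$ is undefined. It is a symmetric lazy random walk. By Cheeger's inequality
(see~\cite{HLW06}), its spectral gap is bounded from below independently of $n$. So, for
each $\eta>0$, a fixed power of $P$ is within $\eta$ of the operator $Z\mapsto\E[Z]$ in
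the operator norm on $L^2$.

A \emph{tiling system} consists of a finite set of colors, a blank color $\square$, an
initial color $c_0\ne\square$, and two binary relations $T_\to$ and $T_\uparrow$ on the
colors. A \emph{tiling} is a coloring of $\mathbb N^2$ with $c_0$ at the origin in which
horizontally and vertically adjacent cells satisfy $T_\to$ and $T_\uparrow$,
respectively. It is \emph{finite} if its nonblank cells form a finite downward closed
set.

No algorithm separates the systems that have a finite tiling from those that have no
tiling at all. To see this, take the usual encoding of the run of a Turing machine on
the empty input, with one configuration per row. Allow the first row to be cut off by
blanks. Require blanks to the right of and above every blank, and forbid the head to
enter a blank or to reject. Let each nonblank cell carry a flag that is constant along
its row and that the head sets exactly in an accepting state. Require that the cell
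above a nonblank cell is blank exactly if the flag is set. An accepting machine gives a
finite tiling, and a rejecting machine gives no tiling. These two sets of machines are
recursively inseparable.

\subsection{A Robust Encoding of Tilings}

\begin{lem}\label{lem:tiling}
From a tiling system, one can compute a test $\Phi$ with the following properties.
\begin{enumerate}
\item If there is a finite tiling, then some frame satisfies $\Phi\le0$ for all $X,X'$.
\item If there is no tiling, then every frame has $X,X'$ with $\Phi\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
We represent a cell by a character of a cyclic group and its color by Fourier
coefficients. Two terms lead from a cell to its right and upper neighbors. Both also
reduce errors, so that they can be iterated arbitrarily often.

Let $\delta>0$ be a sufficiently small rational constant and let $\eta=\delta^2$. The
constants in the $O$-notation are absolute. Let $D$ be a finite $\eta$-dense subset of
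the closed complex unit disc whose elements have rational coordinates. We write
$\norm Z_2^2=\E[|Z|^2]$. Let $\mathrm{nm}(\zeta)=\zeta/\max(|\zeta|,1/2)$. This function
is $2$-Lipschitz, being the projection of $2\zeta$ to the disc.

\medskip\noindent\emph{The test.} The maps of the frame are used in three ways.
\begin{itemize}
\item Two families of $2d_0$ maps each define operators $A_1$ and $A_2$. Each is the
power of~\eqref{eq:walk} that belongs to the accuracy $\eta$.
\item For each color $c$, two maps $\sigma_c,\sigma'_c$ define an operator $S_c$. The
value of $S_cZ$ is that of $Z\circ\sigma_c$ where this is defined, otherwise that of
$Z\circ\sigma'_c$, and otherwise $0$.
\item There are two maps $\pi_\to$ and $\pi_\uparrow$. We read undefined values of
$Z\circ\pi_a$ as $0$.
\end{itemize}
For a $D$-valued term $X$, define the terms
\[
Z=A_1X,\qquad Y=A_2\bigl(S_\square Z\cdot\overline Z\bigr),\qquad
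X^+=A_1\bigl(S_\square Z\cdot\overline Y\bigr),
\]
and the numbers
\[
U(X)=\E[|Y|^2],\qquad R_c(X)=\operatorname{Re}\E\bigl[S_cZ\cdot\overline Z\bigr].
\]
For $a\in\{\to,\uparrow\}$, let $F_aX$ be the term
$\mathrm{nm}(X^+\circ\pi_a)\cdot\overline{\mathrm{nm}(X^+)}$, rounded pointwise to $D$
with error at most $2\eta$. All these terms take values in the unit disc.

Let $r(\square,c')=1$ for all $c'$. For $c\ne\square$, let $r(c,c)=1/2$ and $r(c,c')=0$
for $c'\ne c$. We say that $X$ is \emph{$\gamma$-good with color $c$} if
$U(X)\ge1-\gamma$ and $|R_{c'}(X)-r(c,c')|\le\gamma$ for all $c'$. For $\gamma<1/4$, the
color is unique. Consider the following conditions.
\begin{enumerate}
\item[(T0)] $X_0$ is $\delta/2$-good with color $c_0$.
\item[(T1)] If $X$ is $\delta$-good with color $c$, then, for both $a$, the term $F_aX$
is $\delta/2$-good with a color $c'$ such that $(c,c')\in T_a$.
\item[(T2)] If $X$ is $\delta$-good, then
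$\norm{F_\to F_\uparrow X-F_\uparrow F_\to X}_2^2\le\delta/2$.
\item[(T3)] If $X$ and $X'$ are $\delta$-good and $\norm{X-X'}_2^2\le1/2$, then they
have the same color and $\norm{F_\uparrow X-F_\uparrow X'}_2^2\le\delta/2$.
\end{enumerate}
Expand the quantification over colors, push negations to the atoms, and replace strict
inequalities by weak ones. The conjunction of the conditions becomes a positive Boolean
combination of inequalities $e\le0$, where falsity is written as $1\le0$. Replace
$e\le0$ by $4e/\delta$, conjunction by $\max$, and disjunction by $\min$. This is
$\Phi$.

If (T0)--(T3) hold, then $\Phi\le0$. If $\Phi<1$, then their \emph{weak forms} hold. In
these, both $\delta$ and $\delta/2$ are replaced by $3\delta/4$, and the bound $1/2$ in
(T3) is replaced by $1/4$.

\medskip\noindent\emph{Proof of (2).} Suppose that a frame satisfies $\Phi<1$ for all
$X,X'$. We construct a tiling from the weak forms. Let
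$X_{i,j}=F_\uparrow^{\,j}F_\to^{\,i}X_0$. By (T0) and (T1), these functions and their
images under $F_\to$ are $3\delta/4$-good. We claim that
\[
\norm{F_\to X_{i,j}-X_{i+1,j}}_2\le2\sqrt\delta .
\]
For $j=0$, the two functions are equal. For the induction step, $F_\to X_{i,j+1}$ is
within $\sqrt\delta$ of $F_\uparrow F_\to X_{i,j}$ by (T2). The latter is within
$\sqrt\delta$ of $F_\uparrow X_{i+1,j}=X_{i+1,j+1}$ by (T3) and the induction
hypothesis. This proves the claim. By (T3), $X_{i+1,j}$ has the color of
$F_\to X_{i,j}$. So, by (T0) and (T1), the colors of the $X_{i,j}$ form a tiling.

\medskip\noindent\emph{Proof of (1): the frame.} Fix a finite tiling. Number its
nonblank cells $1,\ldots,n$ such that each cell precedes its right and upper neighbors.
Then cell $1$ is the origin. We use the index $0$, with color $\square$, for all blank
cells. Let $a(i)$ be the index of the neighbor of $i$ in direction $a$, with $a(0)=0$.
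The two neighbor functions commute, because the set of nonblank cells is downward
closed.

Let $B$ be a large integer and $m=B^n$. Write $z\in\ints_m$ as
$z=\sum_{i=1}^nz_iB^{i-1}$ with digits $z_i\in[B]$, and put $z_0=0$. For
$\theta\in\ints_m$, let $\chi_\theta(z)=e^{2\pi\mathrm i\theta z/m}$. Let $\theta_0=0$
and $\theta_i=B^{n-i}$. Then
\begin{equation}\label{eq:digit}
\chi_{\theta_i}(z)=e^{2\pi\mathrm iz_i/B}+O(1/B).
\end{equation}
The positions of the frame are the pairs $(v,z)\in[n']\times\ints_m$ in lexicographic
order, where $n'$ is large. We regard $\chi_\theta$ as a function of the second
coordinate. Let $X_0$ be $\chi_{\theta_1}$, rounded to~$D$.

For $A_1$ and $A_2$, we use monotone expanders and their inverses on the first and on
the second coordinate, respectively. These maps are increasing in the lexicographic
order. So, up to $\eta$ in operator norm, $A_1$ averages over $v$ and $A_2$ averages
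over $z$.

For a color $c$, consider the Riesz product
\[
\nu_c(z)=\frac1m\prod_{i\ge1\text{ of color }c}\bigl(1+\operatorname{Re}\chi_{\theta_i}(z)\bigr).
\]
The sums $\sum_{i\ge1}e_i\theta_i$ with $e_i\in\{-1,0,1\}$ are pairwise distinct in
$\ints_m$. Hence $\nu_c$ is a probability distribution. The coefficient
$\hat\nu_c(\theta)=\sum_z\nu_c(z)\chi_\theta(z)$ equals $2^{-k}$ if $\theta$ is a signed
sum of $k\ge0$ distinct $\theta_i$ occurring in the product, and it is $0$ otherwise. In
particular, $\nu_\square$ is uniform, and $\hat\nu_{c'}(\pm\theta_i)=r(c,c')$ if $i$ has
color $c$. Choose $s_c\colon[n']\to\ints_m$ whose distribution is within $\eta$ of
$\nu_c$ in total variation. The permutation $(v,z)\mapsto(v,z+s_c(v))$ is the union of
two increasing maps, according to whether the addition wraps around. These are
$\sigma_c$ and $\sigma'_c$.

For a direction $a$, let $u_a(z)=\sum_{i=1}^nz_{a(i)}B^{i-1}$. By~\eqref{eq:digit},
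\begin{equation}\label{eq:neighbor}
\chi_{\pm\theta_i}(u_a(z))=\chi_{\pm\theta_{a(i)}}(z)+O(1/B)\qquad\text{for }0\le i\le n.
\end{equation}
Let $y(z)=z+u_a(z)$, computed in the integers. Define $\pi_a(v,z)=(v,y(z))$ for those
$z$ with $y(z)<m$ and $y(z)>y(z')$ for all $z'<z$. This map is increasing. We show that
it is defined almost everywhere.

Since $a(n)=0$, we have $u_a<m/B$. So the first condition fails for at most $m/B$ values
of $z$. As $z$ runs from $0$ to $m-1$, the digit $z_j$ has total variation at most
$2m/B^{j-1}$. We have $a(i)>i$ or $a(i)=0$, so $u_a$ has total variation at most
$2nm/B$. Now consider the nonnegative quantity $\max_{z'\le z}y(z')-y(z)$, which starts
at $0$. At a $z$ that violates the second condition, it changes by
$-1-(u_a(z)-u_a(z-1))$. At any other $z$, it does not increase. So there are at most
$2nm/B$ violations. We choose $B$ so large that $(2n+1)/B\le\eta^2$.

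\medskip\noindent\emph{Proof of (1): the conditions.} For a function $X$, let
$x_\theta=\E[X\overline{\chi_\theta}]$ and $w_\theta=|x_\theta|^2$. Then
$\sum_\theta w_\theta\le1$. Averaging over $v$ and $z$ as prescribed, and using the
orthogonality of characters, we obtain
\begin{gather*}
Z\approx\sum_\theta x_\theta\chi_\theta,\qquad
Y(v,z)\approx\sum_\theta w_\theta\chi_\theta(s_\square(v)),\qquad
X^+\approx\sum_\theta w_\theta x_\theta\chi_\theta,\\
U(X)\approx\sum_\theta w_\theta^2,\qquad
R_c(X)\approx\sum_\theta w_\theta\hat\nu_c(\theta).
\end{gather*}
All errors are $O(\eta)$, in the first line with respect to $\norm\cdot_2$. Here we use
that all factors are bounded by $1$ and that $S_c$ permutes the positions. The two sums
in the second line are $O(1)$-Lipschitz in $X$. Therefore:
\begin{enumerate}
\item[(i)] If $\norm{X-\chi_{\pm\theta_i}}_2\le\gamma$, then $X$ is
$O(\gamma+\eta)$-good with the color of $i$.
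\end{enumerate}

Conversely, let $X$ be $\delta$-good with color $c$. From
$\sum_\theta w_\theta^2\ge1-O(\delta)$, we get a $\theta$ with
$w_\theta\ge1-O(\delta)$. So $\norm{X-\zeta\chi_\theta}_2=O(\sqrt\delta)$ for
$\zeta=x_\theta/|x_\theta|$. Moreover, $\hat\nu_c(\theta)=r(c,c)+O(\delta)$. By the
description of $\hat\nu_c$, this forces $\theta=\pm\theta_i$ for an index $i$ of
color~$c$.

The other frequencies contribute to $X^+$ a function of norm
$(\sum_{\theta'\ne\theta}w_{\theta'}^3)^{1/2}=O(\delta^{3/2})$. This is the step in
which the error shrinks. As $|w_\theta x_\theta|\ge1/2$, we obtain
$\norm{\mathrm{nm}(X^+)-\zeta\chi_\theta}_2=O(\delta^{3/2})$. The factor $\zeta$ cancels
in $F_aX$, and $\chi_\theta(y(z))\overline{\chi_\theta(z)}=\chi_\theta(u_a(z))$. The map
$\pi_a$ is injective and is undefined on a fraction of at most $\eta^2$ of the
positions. Together with~\eqref{eq:neighbor}, this proves:
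\begin{enumerate}
\item[(ii)] If $X$ is $\delta$-good with color $c$, then there are an index $i$ of color
$c$, a sign, and a $\zeta$ of modulus $1$ with
$\norm{X-\zeta\chi_{\pm\theta_i}}_2=O(\sqrt\delta)$ and, for both $a$,
$\norm{F_aX-\chi_{\pm\theta_{a(i)}}}_2=O(\delta^{3/2})$.
\end{enumerate}
Distinct characters are orthogonal, so the character in (ii) is determined by $X$.

For small $\delta$, we have $O(\delta^{3/2})\le\delta/2$. Thus (i) gives (T0), and (i)
and (ii) give (T1). Applying (ii) twice shows that both functions in (T2) are within
$O(\delta^{3/2})$ of the same character, since the neighbor functions commute. Finally,
if $X$ and $X'$ in (T3) belonged to different characters, then we would have
$\norm{X-X'}_2^2\ge2-O(\sqrt\delta)$. So they belong to the same one, and (ii) gives the
conclusion of (T3).
\end{proof}

Apply Lemma~\ref{lem:test} to the test of Lemma~\ref{lem:tiling}, and replace $\psi$ by
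$2\psi-1$. A finite tiling gives value at most $0$, and the absence of a tiling gives
value at least $1$. This proves the lower bound.

\begin{thm}\label{thm:hard}
No algorithm distinguishes the $\exists^*\forall^*$ sentences of value at most $0$ from
those of value at least $1$. This holds for the complete transition system, two trace
variables, and trajectories with two heads. By duality, the value of
$\forall^*\exists^*$ sentences cannot be approximated either.
\end{thm}

\section{Conclusion}

For a given pattern of quantifier blocks, the value of a sentence of the frequency logic
can be approximated if and only if there is just one block. So, in this logic, the
undecidability caused by combining independent alignments disappears as soon as a small
error is accepted. The undecidability caused by alternation does not.

Two questions remain open. We have not analyzed the running time of the algorithm, and
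the bound $n_0$ obtained from our construction is very large. Also, the proof of
Theorem~\ref{thm:hard} quantifies over trajectories in both blocks. We do not know
whether approximation is possible for $\forall^*\exists^*$ sentences whose universal
block contains only trace variables.

\end{document}
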